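\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uw}{\underline{w}}
\newcommand{\uc}{\underline{c}}

\begin{document}
\title{Efficient Distribution with Private Information and without Immiseration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the economy of Atkeson and Lucas, where a planner shares a fixed endowment among a continuum of agents with private taste shocks. For the parametric utility functions they solved, efficiency requires ever growing inequality. We prove that immiseration fails for general utility. Suppose that the shocks satisfy a dispersion bound, and that relative risk aversion is bounded, vanishes at zero consumption and stays above one at infinity. Then, for every discount factor, the promised utility of almost every agent reaches an endogenous positive floor and never falls below it. Nondegenerate steady states exist for suitable endowments. We also prove immiseration for every utility whose marginal utility decays no faster than $1/c$. When marginal utility is $(b+c)^{-\sigma}$ with $b>0$, immiseration occurs if and only if $\sigma\le 1$.
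\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Many of the risks against which people wish to be insured are known only to themselves. How much should be given to someone whose claim of need cannot be checked? How should today's claims weigh on tomorrow's entitlements? And what does the distribution of welfare look like after many years? A \emph{planner} can make \emph{agents} report truthfully only by trading their present consumption against their future consumption. Entitlements therefore spread out over time, and it is natural to ask whether an efficient society must end up with almost all of its members in misery.

\vspace{2mm}
The question goes back to \cite{green} and \cite{tw}, which, together with \cite{ss}, made the agent's promised utility the state variable of the contracting problem. In \cite{tw}, the insurer discounts at the same rate as the agent. The marginal cost of the promise is then a nonnegative martingale, and its convergence forces the agent's welfare to its lower bound. This is known as \emph{immiseration}. Phelan \cite{phelan98} singled out the vanishing of marginal utility at infinity as the decisive property of preferences, and \cite{bkl} extended the result to persistent shocks. Atkeson and Lucas \cite{al92} closed the model by requiring total consumption to be covered by the endowment at every date. They solved this economy for logarithmic, power and exponential utility, and found that inequality grows without bound; see also \cite{lucas}. The recent preprint \cite{recent} treats a closed economy with two persistent tastes and power utility.

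\vspace{2mm}
Immiseration has since been regarded as a general property of the closed economy \cite{fw}, and it is usually avoided by changing the problem. One may impose a lower bound on promises \cite{al95}, limit the agents' commitment \cite{phelan95}, give them access to outside credit \cite{myerson}, or put direct weight on future generations \cite{fw}. Within the original problem, \cite{os} studies linear utility. There, some efficient allocation always immiserates, although others may not. To our knowledge, it has remained open whether efficiency requires immiseration in the closed economy for a general strictly concave utility. The obstacle is that interest rates are endogenous, and without homogeneity they depend on the whole evolving distribution of promises.

\vspace{2mm}
In this paper we show that it does not. Assume that relative risk aversion is bounded, tends to $0$ at zero consumption, and has a lower limit greater than $1$ at infinity. Under a dispersion bound on the shocks, we prove that the unique efficient allocation keeps promised utilities above a positive floor, once they have reached it, along every history. This holds for every discount factor and every admissible initial distribution. We also construct nondegenerate steady states. In the other direction, we prove immiseration for all utilities $V$ with $\liminf_{c\to\infty}cV'(c)>0$. The two results give a sharp threshold for power utility with shifted origin. They show in particular that the conclusion of \cite{al92} for risk aversion above one does not survive an arbitrarily small shift.

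\vspace{2mm}
The mechanism is as follows. The marginal cost of a promise is still a martingale. When the rich are sufficiently risk averse, aggregate consumption behaves like a concave function of this martingale, so the spreading of promises releases resources. To absorb them, the interest rate must exceed the rate of time preference on average. The poor then save almost all of their entitlement, and this pushes them away from misery. The outcome resembles random growth with a reflecting barrier, as in \cite{gabaix}, but here the barrier is chosen by the planner.

\vspace{2mm}
The paper is arranged as follows. Section \ref{sec:model} describes the economy. In Section \ref{sec:mart} we find prices for the efficient allocation and construct the martingale. Section \ref{sec:long} contains the main results: Theorem \ref{thm:imm} on immiseration, Theorem \ref{thm:floor} on the welfare floor, and Theorem \ref{thm:steady} on steady states. Section \ref{sec:app} applies them to explicit utilities, including some which are unbounded below. Two routine proofs are left to the appendix.

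\section{\textbf{Model Setup}}
\label{sec:model}

\subsection{Notations}
We fix $n\ge2$, numbers $0<\theta_1<\dots<\theta_n$, and probabilities $\pi_i>0$ with $\sum_i\pi_i\theta_i=1$. We set $\Theta=\{\theta_1,\dots,\theta_n\}$ and $\pi_*=\min_i\pi_i$. For $y=(y^i)\in\R^n$ we write $\av{y}=\sum_i\pi_iy^i$ and $\av{y;S}=\sum_{i\in S}\pi_iy^i$. Products of vectors are taken coordinatewise. Convex functions equal $+\infty$ outside their domains, and $\partial$ denotes the subdifferential.

\subsection{Agent's Shocks and Preferences}
Each agent privately observes independent shocks $\vartheta_0,\vartheta_1,\dots$, equal to $\theta_i$ with probability $\pi_i$. The agent values a consumption stream $c_t\ge0$ by $\E\sum_{t\ge0}\beta^t\vartheta_tV(c_t)$, where $0<\beta<1$. The following is in force throughout.

\begin{hypothesis}\label{hyp:basic}
(i) $V$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $V(0)=0$, $V'>0>V''$ and $V'(\infty)=0$.

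\noindent(ii) For all $j<n$, the number $m_j:=\E[\vartheta_0\mid\vartheta_0>\theta_j]$ satisfies $m_j-\theta_j<1$.
\end{hypothesis}

Condition (ii) holds when $\theta_n\le2\theta_1$, and also for the uniform law on a grid $\{d,2d,\dots,nd\}$. A restriction of the same kind appears in \cite{fw}. Since $m_j>1$, it gives
\begin{equation}\label{eq:gamma}
\gamma:=\frac12\min_{j<n}\Big(1-\frac{m_j-1}{\theta_j}\Big)\in\Big(0,\frac12\Big).
\end{equation}
Let $\bar V=\sup V\le\infty$ and $\bar W=\bar V/(1-\beta)$, and let $C=V^{-1}$ on $[0,\bar V)$. We denote by $G(y)$ the maximizer of $c\mapsto yV(c)-c$, and set $F=V\circ G$. Thus $G(y)=0$ for $y\le C'(0)$, and $V'(G(y))=1/y$ otherwise. Both $G$ and $F$ are continuous, and strictly increasing where they are positive.

\subsection{Plans and Incentive Compatibility}
A \emph{plan} is a sequence of maps $u_t:\Theta^{t+1}\to[0,\bar V)$ whose promised utilities
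\[
w_t=\E\Big[\sum_{j\ge0}\beta^j\vartheta_{t+j}u_{t+j}\;\Big|\;\vartheta_0,\dots,\vartheta_{t-1}\Big]
\]
are finite. Its \emph{value} is $w_0$, and its consumption is $c_t=C(u_t)$. A \emph{node} of date $t$ is a history in $\Theta^t$. At a given node we drop the time index, and write $u^i,c^i,w^i$ for the values of $u_t,c_t,w_{t+1}$ when $\vartheta_t=\theta_i$.

All plans are required to be incentive compatible, which means that at every node
\begin{equation}\label{eq:ic}
\theta_iu^i+\beta w^i\ge\theta_iu^j+\beta w^j\qquad\text{for all }i,j.
\end{equation}
Utilities are nonnegative and all nodes have positive probability, so this is equivalent to the optimality of truthful reporting. Let $\cK\subset\R^n\times\R^n$ be the cone defined by \eqref{eq:ic}. It is enough to compare adjacent types, so $\cK$ consists of the pairs such that
\begin{equation}\label{eq:cone}
u^1\le\dots\le u^n,\qquad \beta(w^j-w^{j+1})=\tau_j(u^{j+1}-u^j)\ \text{ for some }\tau_j\in[\theta_j,\theta_{j+1}].
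\end{equation}
Averages of plans are plans, and so are their multiples by a factor in $[0,1]$.

\subsection{Planner's Problem}
An initial distribution of entitlements is a probability measure $\psi$ on $(0,\bar W)$. It is \emph{admissible} if $\int C((1-\beta)w)\,\psi(dw)<\infty$, that is, if it can be served by constant consumption at finite cost. An \emph{allocation} for $\psi$ assigns measurably to $\psi$-almost every $w_0$ a plan of value $w_0$. We write $\bE$ for the expectation over both $w_0\sim\psi$ and the shocks, so aggregate consumption is $e_t=\bE c_t$.

\begin{definition}
Let $e(\psi)$ be the infimum of $\sup_te_t$ over the allocations for $\psi$. As in \cite{al92}, an allocation is \emph{efficient} if it attains this infimum. It \emph{immiserates} if $c_t\to0$ and $w_t\to0$ almost surely for $\psi$-almost every agent.
\end{definition}

\begin{lemma}\label{lem:exist}
If $\psi$ is admissible, then $0<e(\psi)<\infty$ and an efficient allocation exists.
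\end{lemma}

The proof is in the appendix.

\section{\textbf{A Martingale Description of the Efficient Allocation}}
\label{sec:mart}

\subsection{Decentralization by Prices}
Following \cite{al92}, we split the planner's problem into individual problems by pricing consumption at each date.

\begin{definition}
A \emph{price system} consists of numbers $\lambda_t>0$ and convex functions $K_t:[0,\bar W)\to[0,\infty)$ with $K_t(0)=0$, such that
\begin{equation}\label{eq:bellman}
K_t(\av{\theta u+\beta w'})\le\av{\lambda_tC(u)+\beta K_{t+1}(w')}\qquad\text{for all }(u,w')\in\cK.
\end{equation}
It \emph{supports} a plan if equality holds at every node of the plan.
\end{definition}

The price of consumption at date $t$ is $\beta^t\lambda_t$. Each $K_t$ is continuous and nondecreasing. We iterate \eqref{eq:bellman}, first for constant consumption $c$ over $T$ periods and then along a supported plan, and obtain
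\begin{align}
K_t\Big(\frac{1-\beta^T}{1-\beta}V(c)\Big)&\le c\sum_{j<T}\beta^j\lambda_{t+j},\label{eq:upper}\\
K_t(w_t)&\ge\E\Big[\sum_{j\ge0}\beta^j\lambda_{t+j}c_{t+j}\;\Big|\;\vartheta_0,\dots,\vartheta_{t-1}\Big].\label{eq:lower}
\end{align}

\begin{proposition}\label{prop:prices}
Let $\psi$ be admissible and $e=e(\psi)$. The efficient allocation is unique, it satisfies $e_t=e$ for all $t$, and one price system supports the plans of almost all agents.
\end{proposition}

\begin{proof}
As in \cite{bewley}, we look for prices in the dual of $\ell^\infty$. The bounded sequences which dominate the aggregate consumption of some allocation for $\psi$ form a convex set. This set does not meet the open convex set $\{y:\sup_ty_t<e\}$. The Hahn--Banach theorem gives a positive linear functional $\Pi$ with $\Pi(1,1,\dots)=1$ and $\Pi\ge e$ on the first set. Let $p_t$ be the value of $\Pi$ on the $t$-th unit vector. Fix an efficient allocation. It satisfies $\Pi((e_t)_t)=e$, so $p_t(e-e_t)=0$ for all $t$.

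Set $\lambda_t=\beta^{-t}p_t$ and
\[
K_t(w)=\beta^{-t}\inf\Pi\big(\underbrace{0,\dots,0}_{t},\E c_0,\E c_1,\dots\big),
\]
where the infimum is over the plans of value $w$ with $\sup_j\E c_j<\infty$. Averaging plans shows that $K_t$ is convex, and concatenating them gives \eqref{eq:bellman}.

We first show that $e\le\int K_0\,d\psi$. Cut $(0,\bar w]$, where $\bar w<\bar W$, into finitely many intervals on which $K_0$ varies by less than $\varepsilon$. If $w$ lies in the interval with right endpoint $r$, give the agent $w/r$ times an $\varepsilon$-optimal plan for $K_0(r)$. Give constant consumption to the agents above $\bar w$. Then
\[
e\le\int K_0\,d\psi+2\varepsilon+\int_{w>\bar w}C((1-\beta)w)\,\psi(dw),
\]
and we let $\varepsilon\to0$ and $\bar w\to\bar W$.

Next we claim that, for every $T$,
\begin{equation}\label{eq:chain}
e\ge\bE\Big[\sum_{t<T}p_tc_t+\beta^TK_T(w_T)\Big].
\end{equation}
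Take finitely many disjoint intervals $[r_j,r_{j+1})\subset[0,\bar W)$, and let $\mu_j$ be the probability that $w_T$ lies in the $j$-th one. Average the continuation plans over this event. The result is a plan of value at least $r_j$. By Jensen's inequality, its expected consumption at each date is at most the average of theirs. Hence $\Pi((e_t1_{t\ge T})_t)\ge\beta^T\sum_j\mu_jK_T(r_j)$. Refining and extending the partition gives \eqref{eq:chain}.

The integrand in \eqref{eq:chain}, averaged over the shocks, is $K_0(w_0)$ plus a positive combination of the slacks in \eqref{eq:bellman} at the nodes before $T$. Since $e\le\int K_0\,d\psi$, these slacks vanish for almost every agent.

It remains to see that $p_t>0$. Because $e>0$, we can pick an agent with no slack and with $K_0(w_0)>0$. Raise this agent's $u_t$ by a small constant $d>0$ after every history. This preserves \eqref{eq:ic}. If $p_t=0$, iterating \eqref{eq:bellman} gives $K_0(w_0+\beta^td)\le K_0(w_0)$. That is impossible for a convex function with $K_0(0)=0<K_0(w_0)$. Thus $p_t>0$ and $e_t=e$.

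Finally, the midpoint of two efficient allocations is efficient, so it also consumes exactly $e$ at every date. By strict convexity of $C$, the two allocations coincide.
\end{proof}

\subsection{First Order Conditions}
We do not assume that $K_t$ is differentiable, and we allow for pooling and for zero consumption.

\begin{lemma}\label{lem:kkt}
Consider a node of date $t$ of a supported plan, and let $\zeta\in\partial K_t(w)$. There exist $a^i\in\lambda_t\partial C(u^i)$ and $z^i\in\partial K_{t+1}(w^i)$ such that the linear form
\[
\ell(\tilde u,\tilde w)=\av{(a-\zeta\theta)\tilde u+\beta(z-\zeta)\tilde w}
\]
is nonnegative on $\cK$ and vanishes at $(u^i,w^i)_i$. In particular $\av a=\av z=\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:bellman}, the convex function
\[
(\tilde u,\tilde w)\mapsto\av{\lambda_tC(\tilde u)+\beta K_{t+1}(\tilde w)-\zeta(\theta\tilde u+\beta\tilde w)}
\]
is at least $K_t(w)-\zeta w$ on $\cK$, with equality at $(u^i,w^i)_i$. The polyhedral cone $\cK$ meets the interior of its domain. The sum rule for subdifferentials \cite[Theorem 23.8]{rock} therefore gives $a$ and $z$. The last assertion holds because $\cK$ contains all pairs of constant vectors.
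\end{proof}

\subsection{The Marginal Cost Process}
The martingale below is that of \cite{tw}. The additional properties we need are uniform over all price systems. Given numbers $\zeta>0$ attached to the nodes, we call a node of date $t$ \emph{$(k,\delta)$-flat} if $|\zeta'/\zeta-1|<\delta$ for the values $\zeta'$ at all its descendants of dates at most $t+k$.

\begin{proposition}\label{prop:mart}
For a supported plan with $w_0>0$, one can choose $\zeta_t\in\partial K_t(w_t)$ with $\zeta_t>0$ so that, with $x_t=\zeta_t/\lambda_t$, the following hold.

\vspace{1mm}
\noindent(i) $(\zeta_t)$ is a martingale, and $\gamma\zeta_t\le\zeta_{t+1}\le\zeta_t/\pi_*$.

\vspace{1mm}
\noindent(ii) At every node, $G(\theta_1x)\le c^1\le\dots\le c^n\le G(\theta_nx)$ and $x\le C'(u^n)$.

\vspace{1mm}
\noindent(iii) For each $L>1$ there is $\delta(L)\in(0,1/8]$, depending only on $L$ and the law of the shocks, with the following property. After a $(k,\delta(L))$-flat node of date $t$, we have for $0\le j<k$
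\[
G\Big(\frac{\vartheta_{t+j}\zeta_t}{L\lambda_{t+j}}\Big)\le c_{t+j}\le G\Big(\frac{L\vartheta_{t+j}\zeta_t}{\lambda_{t+j}}\Big).
\]
For a supported allocation, the choice can be made $\psi$-measurable in $w_0$.
\end{proposition}

\begin{proof}
Take any $\zeta_0\in\partial K_0(w_0)$. By \eqref{eq:lower}, $\zeta_0\ge K_0(w_0)/w_0>0$. Suppose that $\zeta>0$ has been chosen at a node, and take $a,z$ from Lemma \ref{lem:kkt}. Note that $a^i\le\lambda C'(u^i)$, with equality if $u^i>0$. Hence $\zeta=\av a\le\lambda C'(u^n)$. For $0\le j\le n$, put
\[
A_j=\av{a-\zeta\theta;\,i>j},\qquad Z_j=\av{z-\zeta;\,i>j}.
\]
Both vanish for $j=0$ and $j=n$. For $0<j<n$ and $\tau\in[\theta_j,\theta_{j+1}]$, the vector $(1_{i>j},-\tau\beta^{-1}1_{i>j})$ belongs to $\cK$, so
\begin{equation}\label{eq:dual}
A_j\ge\tau Z_j.
\end{equation}
By \eqref{eq:cone}, the pair $(u^i,w^i)_i$ is a sum of constants and nonnegative multiples of such vectors. Since $\ell$ vanishes on it, $A_j=\tau_jZ_j$ whenever $u^j<u^{j+1}$. We call such an index $j$, as well as $0$ and $n$, a \emph{cut}. The cuts divide $\{1,\dots,n\}$ into blocks on which $(u^i,w^i)$ is constant. From one block to the next, $w^i$ strictly decreases, so $z^i$ does not increase. Therefore
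\begin{equation}\label{eq:cut}
Z_j\le0\quad\text{and}\quad A_j\le0\qquad\text{at every cut }j.
\end{equation}
By \eqref{eq:cut}, the mean of $a-\zeta\theta$ is nonnegative on the first block and nonpositive on the last one. This gives $\lambda C'(u^1)\ge\theta_1\zeta$, and $\lambda C'(u^n)\le\theta_n\zeta$ if $u^n>0$. So (ii) holds.

Let $\bar z^i$ be the $\pi$-weighted mean of $z$ over the block of $i$. We claim that $\bar z^i\ge2\gamma\zeta$. If there is one block, then $\bar z^i=\zeta$. Otherwise let $j$ be the last cut before $n$. On the last block, $a^i=\lambda C'(u^n)\ge\zeta$. So the equality $A_j=\tau_jZ_j$ yields
\[
\tau_j(\bar z^n-\zeta)=a^n-\zeta m_j\ge-\zeta(m_j-1).
\]
As $\tau_j\ge\theta_j$ and $\bar z^i\ge\bar z^n$, the claim follows from \eqref{eq:gamma}.

We attach to the children of the node the numbers $\zeta^i=\bar z^i+s(z^i-\bar z^i)$, where $s\in[0,1]$ is the largest number for which all of them are at least $\gamma\zeta$. They belong to the intervals $\partial K_{t+1}(w^i)$ and have mean $\zeta$. This proves (i).

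Now suppose that $|\zeta^i/\zeta-1|\le\delta\le1/2$ for all $i$. Then $\zeta^i>\gamma\zeta$, so $s=1$ and $\zeta^i=z^i$. By \eqref{eq:dual}, $A_j\ge-\theta_n\delta\zeta$ for all $j$. If $i$ lies in the block $\{l,\dots,m\}$, then \eqref{eq:cut} gives
\begin{align*}
\pi_m(a^m-\zeta\theta_m)&=A_{m-1}-A_m\ge-\theta_n\delta\zeta,\\
\pi_l(a^l-\zeta\theta_l)&=A_{l-1}-A_l\le\theta_n\delta\zeta.
\end{align*}
Since $u^l=u^i=u^m$, we obtain, with $\nu=\theta_n/(\pi_*\theta_1)$,
\[
G((1-\nu\delta)\theta_ix)\le c^i\le G((1+\nu\delta)\theta_ix).
\]
In the $k$ steps after a $(k,\delta)$-flat node with $\delta\le1/8$, all one-step ratios of $\zeta$ are within $4\delta$ of $1$. Applying the last display at each step gives (iii).

The choices above are subject to countably many Borel conditions. A Borel set with nonempty sections has a universally measurable selector by the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}, which gives the last assertion.
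\end{proof}

\section{\textbf{Solving for the Long Run}}
\label{sec:long}

We shall twice compare the continuations of a node after the lowest and the highest shock. Mark them by $'$ and $''$ respectively, and drive both by the same later shocks. By \eqref{eq:ic}, for every $k\ge1$,
\begin{equation}\label{eq:split}
\theta_1(u^n-u^1)\le\beta(w^1-w^n)
=\E\Big[\sum_{j=1}^{k-1}\beta^j\vartheta_{t+j}(u'_{t+j}-u''_{t+j})+\beta^k(w'_{t+k}-w''_{t+k})\Big].
\end{equation}

\subsection{When Immiseration Occurs}

\begin{lemma}\label{lem:imm}
If a plan with $w_0>0$ is supported by a price system with $\underline\lambda:=\inf_t\lambda_t>0$, then $c_t\to0$ and $w_t\to0$ almost surely.
\end{lemma}

\begin{proof}
By convexity, \eqref{eq:lower} and Jensen's inequality,
\[
\zeta_tw_t\ge K_t(w_t)\ge\frac{\underline\lambda}{1-\beta}\,C\Big(\frac{(1-\beta)w_t}{\theta_n}\Big).
\]
As $V'(\infty)=0$, this gives $w_t\le\Gamma(\zeta_t)$ for a finite nondecreasing function $\Gamma$.

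Suppose that a function $Y_t$ of the node converges almost surely. Then, for each $k$, the maximum of $|Y'-Y_t|$ over the descendants of the next $k$ dates tends to $0$ almost surely. Indeed, each of these descendants has conditional probability at least $\pi_*^k$. On the other hand, the conditional probability that $\sup_{r\ge t}|Y_r-Y_t|>\varepsilon$ tends to $0$ almost surely, by dominated convergence for conditional expectations along a filtration.

We apply this to the martingale $\zeta_t$, which has a finite limit $\zeta_\infty$. If $\zeta_\infty=0$, then $c_t\le G(\theta_n\zeta_t/\underline\lambda)\to0$. If $\zeta_\infty>0$, then for all $k$ and $L$ the nodes along the path are eventually $(k,\delta(L))$-flat. The ratios $\zeta_t/\lambda_{t+j}$ are bounded and $F$ is continuous, so Proposition \ref{prop:mart}(iii) shows that the sum in \eqref{eq:split} tends to $0$. Thus
\[
\limsup_t\theta_1(u^n_t-u^1_t)\le\beta^k\Gamma(\zeta_\infty+1)\qquad\text{for every }k.
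\]
Using (iii) with $j=0$, we get $F(\theta_nx_t)-F(\theta_1x_t)\to0$. Every limit point $x$ of the bounded sequence $x_t$ must then satisfy $F(\theta_nx)=0$. So $c_t\to0$ in this case too.

Finally, we apply the observation to $Y_t=u_{t-1}$. It gives $\limsup_tw_t\le\beta^k\Gamma(\zeta_\infty+1)$ for every $k$.
\end{proof}

\begin{theorem}\label{thm:imm}
Suppose that $\liminf_{c\to\infty}cV'(c)>0$. Then the efficient allocation immiserates for every admissible $\psi$.
\end{theorem}

\begin{proof}
The hypothesis gives $\kappa,\kappa'>0$ with $G(y)\ge\kappa y-\kappa'$. By Propositions \ref{prop:prices} and \ref{prop:mart},
\[
e(\psi)\ge\bE\,G(\theta_1x_t)\ge\frac{\kappa\theta_1\bE\zeta_0}{\lambda_t}-\kappa'.
\]
Hence $\inf_t\lambda_t>0$, and Lemma \ref{lem:imm} applies.
\end{proof}

\subsection{Risk Aversion and the Dispersion of Marginal Costs}
In the rest of this section we make the following assumption on $R(c)=-cV''(c)/V'(c)$.

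\begin{hypothesis}\label{hyp:rra}
$\bar R:=\sup R<\infty$, $\ \lim_{c\to0}R(c)=0$, and $\liminf_{c\to\infty}R(c)>1$.
\end{hypothesis}

Fix $\sigma>1$ and $c_*>0$ such that $R\ge\sigma$ on $[c_*,\infty)$, and put $y_*=1/V'(c_*)$. Now $\bar V$ is finite, and we set $D=\bar V-F$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:elem}
Let $y\ge0$ and $L\ge1$.

\vspace{1mm}
\noindent(i) $G(y/L)\le L^{-1/\bar R}G(y)$ and $G(Ly)\le L^{1/\sigma}G(\max\{y,y_*\})$.

\vspace{1mm}
\noindent(ii) The ratio $cV'(c)/(\bar V-V(c))$ is at most $\bar R-1$. It is bounded away from $0$ on $[\hat c,\infty)$ for every $\hat c>0$.

\vspace{1mm}
\noindent(iii) $\omega(L):=\sup_yD(y)/D(Ly)$ is finite, and $\omega(L)\to1$ as $L\to1$.

\vspace{1mm}
\noindent(iv) For every $\varepsilon>0$, we have $F(y)\le\varepsilon F(2y)$ for all small enough $y$.

\vspace{1mm}
\noindent(v) There are $B\ge1$ and an increasing concave function $H$ with $H(0)=0$,
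\[
H''(y)=-\frac{G(y)}{y^2}\quad(y>0),\qquad G\le H\le B(1+G),\qquad H(y/L)\le L^{-1/\bar R}H(y).
\]
\end{lemma}

We shall work with price systems such that
\begin{equation}\label{eq:nospike}
\lambda_{t+j}\le\Lambda\lambda_t\qquad\text{for all }t,j\ge0.
\end{equation}
The key estimate says that the martingale must move, by a relative amount bounded below, whenever the agent can consume a given quantity. It holds uniformly, however rich the agent is.

\begin{lemma}\label{lem:vol}
Given $\Lambda\ge1$ and $\hat c>0$, there exist $k\ge1$ and $\delta\in(0,1/8]$ with the following property. In any plan with $w_0>0$ supported by a price system satisfying \eqref{eq:nospike}, no node with $c^n\ge\hat c$ is $(k,\delta)$-flat.
\end{lemma}

\begin{proof}
We first bound the distance of the promise from $\bar W$ at an arbitrary node. For every $\tilde w$ we have $\zeta(\tilde w-w)\le K_t(\tilde w)$. Use \eqref{eq:upper} with $c=G(x)$ and let $T\to\infty$. This gives $F(x)-(1-\beta)w\le\Lambda G(x)/x$. By Lemma \ref{lem:elem}(ii), $G(x)/x\le(\bar R-1)D(x)$. Therefore
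\begin{equation}\label{eq:gap}
0\le\bar W-w\le B_1D(x),\qquad B_1:=\frac{1+\Lambda(\bar R-1)}{1-\beta}.
\end{equation}

Let $\rho=\sqrt{\theta_n/\theta_1}$ and $1<L\le\sqrt\rho$. Suppose that a node with $c^n\ge\hat c$ is $(k,\delta(L))$-flat. By Proposition \ref{prop:mart}(iii) and Lemma \ref{lem:elem}(i),
\[
c^1\le G(L\theta_1x)\le\rho^{-1/\bar R}G(\theta_nx/L)\le\rho^{-1/\bar R}c^n.
\]
Concavity gives $u^n-u^1\ge(1-\rho^{-1/\bar R})c^nV'(c^n)$. Also $\bar V-u^n\ge D(\theta_nx)\ge D(x)/\omega(\theta_n)$. So Lemma \ref{lem:elem}(ii) provides $\kappa>0$, independent of $L$, $k$ and the node, with
\begin{equation}\label{eq:spread}
\theta_1(u^n-u^1)\ge\kappa D(x).
\end{equation}

We now bound the right side of \eqref{eq:split}. For $1\le j<k$, both $u'_{t+j}$ and $u''_{t+j}$ lie in $[F(y/L),F(Ly)]$, where $y=\vartheta_{t+j}\zeta/\lambda_{t+j}\ge\theta_1x/\Lambda$. Their difference is thus at most
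\[
(\omega(L^2)-1)D(Ly)\le(\omega(L^2)-1)\,\omega(\Lambda/\theta_1)\,D(x).
\]
At the descendants of date $t+k$ we have $x_{t+k}\ge x/(2\Lambda)$. So \eqref{eq:gap} bounds $|w'_{t+k}-w''_{t+k}|$ by $B_1\omega(2\Lambda)D(x)$. Combining these bounds with \eqref{eq:split} and \eqref{eq:spread}, and dividing by $D(x)>0$, we get
\[
\kappa\le\frac{(\omega(L^2)-1)\,\omega(\Lambda/\theta_1)}{1-\beta}+\beta^kB_1\omega(2\Lambda).
\]
This is false for $L$ close to $1$ and $k$ large. We take these values and $\delta=\delta(L)$.
\end{proof}

\subsection{Geometric Decay of the Prices}
We now use the resource constraint to show that the interest rate exceeds the rate of time preference over every sufficiently long interval.

\begin{proposition}\label{prop:decay}
For each $e>0$ there are $\Lambda\ge1$ and $m\ge1$ with the following property. If $\psi$ is admissible and $e(\psi)=e$, then the prices of Proposition \ref{prop:prices} satisfy \eqref{eq:nospike} and
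\begin{equation}\label{eq:decay}
\lambda_{t+1}\ge\frac{\gamma}{\Lambda}\lambda_t,\qquad\lambda_{t+m}\le\frac12\lambda_t\qquad\text{for all }t.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:mart}(ii) and Lemma \ref{lem:elem}(v),
\[
c_t\le H(\theta_nx_t),\qquad H(x_t)\le\frac{H(\theta_1x_t)}{\theta_1}\le\frac{B(1+c_t)}{\theta_1}.
\]
Hence $\bE H(x_t)\le M:=B(1+e)/\theta_1$ for all $t$. We set $\Lambda=\theta_n(M/e)^{\bar R}$.

If $L=\lambda_{t+j}/(\theta_n\lambda_t)\ge1$, the martingale property and the concavity of $H$ give
\[
e\le\bE H(\theta_n\zeta_{t+j}/\lambda_{t+j})\le\bE H(x_t/L)\le L^{-1/\bar R}M.
\]
This proves \eqref{eq:nospike}. If $L=\gamma\lambda_t/(\theta_n\lambda_{t+1})\ge1$, then $x_{t+1}\ge L\theta_nx_t$, so
\[
M\ge\bE H(x_{t+1})\ge L^{1/\bar R}\,\bE H(\theta_nx_t)\ge L^{1/\bar R}e.
\]
This proves the first inequality in \eqref{eq:decay}.

Take $k,\delta$ from Lemma \ref{lem:vol} with $\hat c=e/2$, and suppose that $\lambda_{t+Nk}>\lambda_t/2$. By \eqref{eq:nospike}, $\lambda_r>\lambda_t/(2\Lambda)$ for $t\le r\le t+Nk$. So the martingale $X_r=4\theta_n\Lambda\zeta_r/\lambda_t$ satisfies $G(X_r/2)\ge G(\theta_nx_r)\ge c^n_r$ on this interval.

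A node of date $r$ with $c^n_r\ge e/2$ has a descendant, at most $k$ dates later, where $|X'/X_r-1|\ge\delta$. On $[X_r/2,2X_r]$ we have $-H''\ge G(X_r/2)/(4X_r^2)$. At that descendant, therefore,
\[
H(X_r)+H'(X_r)(X'-X_r)-H(X')\ge\frac{\delta^2}{8}\,c^n_r.
\]
The left side is nonnegative at all descendants, and $H(X_r)$ is a supermartingale. With $\eta=\pi_*^k\delta^2/8$, it follows that
\[
\bE H(X_r)-\bE H(X_{r+k})\ge\eta\,\bE\big[c^n_r1_{\{c^n_r\ge e/2\}}\big]\ge\frac{\eta e}{2},
\]
where we used $\bE c_r^n\ge e$. Summing over $r=t,t+k,\dots,t+(N-1)k$ gives
\[
\frac{N\eta e}{2}\le\bE H(X_t)\le4\theta_n\Lambda M.
\]
So we can take $m=Nk$ for any integer $N>8\theta_n\Lambda M/(\eta e)$.
\end{proof}

\subsection{The Welfare Floor}

\begin{lemma}\label{lem:floor}
Given $\Lambda$ and $m$, there is $\uw>0$ with the following property. If a price system satisfies \eqref{eq:nospike} and $\lambda_{t+m}\le\lambda_t/2$ for all $t$, then every supported plan with $w_0>0$ satisfies, along every history,
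\[
w_{t+1}\ge\min\{\uw,\ \beta^{-1/2}w_t\}.
\]
\end{lemma}

\begin{proof}
From any node there is a path along which $\zeta$ does not decrease. After $rm$ steps on this path, $x$ has been multiplied by at least $2^r$. All utilities are nonnegative, so Proposition \ref{prop:mart}(ii) gives
\begin{equation}\label{eq:wlow}
w\ge(\beta\pi_*)^{rm}F(2^r\theta_1x)\qquad\text{for all }r\ge0.
\end{equation}
Fix $r$ with $2^r\theta_1\ge2\theta_n$. By \eqref{eq:wlow} and Lemma \ref{lem:elem}(iv), there is $x_*>0$ such that $x\le x_*$ implies
\[
\theta_nu^n\le\theta_nF(\theta_nx)\le(1-\sqrt\beta)\,w.
\]
By \eqref{eq:ic}, $\theta_nu^n+\beta w^n\ge\theta_iu^i+\beta w^i$ for all $i$, so $\theta_nu^n+\beta w^n\ge w$. Hence $w^i\ge w^n\ge\beta^{-1/2}w$ at every node with $x\le x_*$.

If $x>x_*$, all the children of the node have $x_{t+1}\ge\gamma x_*/\Lambda$. We apply \eqref{eq:wlow} to them, with $r$ so large that $F(2^r\theta_1\gamma x_*/\Lambda)>0$. This defines $\uw$.
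\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:floor}
Let Assumptions \ref{hyp:basic} and \ref{hyp:rra} hold, and let $e>0$. There is $\uw>0$, depending only on $e$, $V$, $\beta$ and the law of the shocks, with the following property. For every admissible $\psi$ with $e(\psi)=e$, the efficient allocation satisfies
\begin{equation}\label{eq:main}
w_t\ge\min\{\uw,\ \beta^{-t/2}w_0\}
\end{equation}
for $\psi$-almost every agent, at all dates and along all histories. If moreover $V'(0+)=\infty$, then for each $v>0$ there is $\uc(v)>0$ such that $c_t\ge\uc(v)$ whenever $w_t\ge v$.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:main} follows by induction from Proposition \ref{prop:decay} and Lemma \ref{lem:floor}. For the second assertion, \eqref{eq:decay} and Proposition \ref{prop:mart}(i) give $x_{t+1}\le Lx_t$ with $L=\Lambda/(\gamma\pi_*)$. Hence, for every $j$,
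\[
w_t\le\frac{F(\theta_nL^jx_t)}{1-\beta}+\beta^j\bar W.
\]
Choose $j$ with $\beta^j\bar W\le v/2$. Then $w_t\ge v$ forces $x_t\ge\underline x$ for some $\underline x=\underline x(v)>0$. So $c_t\ge G(\theta_1\underline x)$, which is positive when $V'(0+)=\infty$.
\end{proof}

\begin{remark}
If the interest rate is fixed at the rate of time preference, then $\lambda_t$ is constant, and Lemma \ref{lem:imm} shows that the same agents are immiserated. The floor is thus an effect of the resource constraint.
\end{remark}

\subsection{Construction of Steady States}

\begin{theorem}\label{thm:steady}
Let Assumptions \ref{hyp:basic} and \ref{hyp:rra} hold. There is $q_0\in(0,\beta)$ such that, for every $q\in(q_0,\beta)$, some admissible $\psi$ has the following properties.

\vspace{1mm}
\noindent(i) The efficient allocation for $\psi$ is supported by the prices $q^t$, and the population law of $(w_t,c_t)$ does not depend on $t$.

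\vspace{1mm}
\noindent(ii) $\psi$ is concentrated on $[\uw,\bar W)$ for some $\uw>0$.

\vspace{1mm}
\noindent(iii) $\bE[1/V'(c_t)]=\infty$. In particular consumption is unbounded and $\psi$ is not a point mass.
\end{theorem}

\begin{proof}
Let $K(w)$ be the infimum of $\sum_tq^t\E c_t$ over the plans of value $w$. This function is finite and convex on $[0,\bar W)$, and $K(0)=0$, so it is continuous. If we allow utilities in $[0,\bar V]$, the plans form a compact set in the product topology. Promised utilities are continuous on this set. The cost is lower semicontinuous, and strictly convex where it is finite. Hence the minimizer exists, is unique, and depends continuously on $w$. Its continuations are again minimizers. So $(w_t)$ is a Feller Markov chain on $[0,\bar W)$, and the minimizers are supported by $\lambda_t=(q/\beta)^t$ and $K_t=\lambda_tK$.

Start the chain from any $w_0>0$. By Lemma \ref{lem:floor}, $w_t\ge\uw>0$ for all large $t$. Take $k,\delta$ from Lemma \ref{lem:vol} with $\Lambda=\hat c=1$; they do not depend on $q$. Let $s=1/\sigma<1$, and choose $\hat x$ with $G(\theta_1\hat x)\ge1$. A node with $x\ge\hat x$ is not $(k,\delta)$-flat. The conditional expectation of $\zeta_{t+k}^s$ at such a node is therefore at most $(1-\eta)\zeta_t^s$, where
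\[
\eta=\pi_*^k\min_\pm\big(1\pm s\delta-(1\pm\delta)^s\big)>0.
\]
At the other nodes it is at most $\zeta_t^s$. Consequently
\[
\E x_{t+k}^s\le(\beta/q)^{ks}\big((1-\eta)\E x_t^s+\hat x^s\big).
\]
Define $q_0$ by $(\beta/q_0)^{ks}(1-\eta)=1$. For $q>q_0$, the sequence $\E x_t^s$ is bounded. By Lemma \ref{lem:elem}(i) and Proposition \ref{prop:mart}(ii), so is $\E c^n_t$.

At every node $\bar W-w\ge\bar V-u^n$, so $c^n\to\infty$ as $w\to\bar W$. The laws of $w_t$ are thus tight in $[0,\bar W)$. By the Krylov--Bogolyubov argument, a weak limit $\psi$ of their Ces\`aro means is invariant. It is concentrated on $[\uw,\bar W)$, and $c^n$ is $\psi$-integrable by lower semicontinuity.

To see that $\psi$ is admissible, choose $L$ with $L^{1-\sigma}=1-\beta$. For $c\ge c_*$ we have $\bar V-V(Lc)\le L^{1-\sigma}(\bar V-V(c))$. Together with $\bar W-w\ge\bar V-u^n$, this gives $C((1-\beta)w)\le L\max\{c^n,c_*\}$.

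Let $e$ be the constant aggregate consumption of this allocation. Any allocation for $\psi$ satisfies $\sum_tq^te_t\ge\int K\,d\psi=e/(1-q)$. So ours is efficient, which proves (i) and (ii). Finally, Proposition \ref{prop:mart} gives
\[
\bE\,C'(u^n_t)\ge\bE x_t=(\beta/q)^t\,\bE x_0 .
\]
The left side does not depend on $t$, and $x_0>0$. So it is infinite, which proves (iii).
\end{proof}

Property (iii) explains why the usual argument against steady states fails here. That argument averages the martingale over the population to conclude that $q=\beta$, and it requires the average to be finite.

\section{\textbf{Application to Explicit Utility Functions}}
\label{sec:app}

\subsection{Power Utility with Shifted Origin}

\begin{corollary}
Let $V'(c)=(b+c)^{-\sigma}$ on $[0,\infty)$, with $b,\sigma>0$. Let the shocks satisfy Assumption \ref{hyp:basic}(ii), and let $\beta\in(0,1)$ and the admissible $\psi$ be arbitrary. The efficient allocation immiserates if and only if $\sigma\le1$. If $\sigma>1$, it satisfies \eqref{eq:main}.
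\end{corollary}

\begin{proof}
If $\sigma\le1$, Theorem \ref{thm:imm} applies. If $\sigma>1$, then $R(c)=\sigma c/(b+c)$ satisfies Assumption \ref{hyp:rra}, and Theorem \ref{thm:floor} applies.
\end{proof}

For $b=0$, inequality grows without bound for every $\sigma$ \cite{al92}. When $\sigma>1$, the long run behavior is therefore discontinuous at $b=0$.

\subsection{Utilities Which Are Unbounded Below}
The floor does not require marginal utility to be finite at zero. For example,
\[
V'(c)=\frac{\log(1+1/c)}{1+c}\qquad\text{gives}\qquad R(c)=\frac{c}{1+c}+\frac{1}{(1+c)\log(1+1/c)}.
\]
Here $V'(0+)=\infty$, and $R$ is bounded with limits $0$ and $2$. Nor does the floor require utility to be bounded below. To state this, we extend the definition of a plan to any increasing strictly concave $\tilde V$ on $(0,\infty)$, keeping the requirements \eqref{eq:ic} and finite promised utilities.

\begin{proposition}
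Let $V$ satisfy Assumptions \ref{hyp:basic} and \ref{hyp:rra} with $V'(0+)=\infty$, and let all agents have the same entitlement $w_0\in(0,\bar W)$. There is $\uc>0$ with the following property. For every increasing strictly concave $\tilde V$ which equals $V$ on $[\uc/2,\infty)$, the efficient allocation for $\tilde V$ is the same as for $V$, and its consumption never falls below $\uc$.
\end{proposition}

In particular $\tilde V$ can be logarithmic near $0$.

\begin{proof}
By Theorem \ref{thm:floor}, the efficient plan for $V$ has $w_t>0$ and $c_t\ge\uc$ at all nodes, for some $\uc>0$. It is thus also a plan for $\tilde V$, and it consumes $e$ at every date. Start from $z_0\in\partial K_0(w_0)$, and apply Lemma \ref{lem:kkt} repeatedly, using its outputs $z^i$ at the children. This gives a martingale $z_t$, which is nonnegative because $w_t>0$. It also gives multipliers $a_t=\lambda_t\tilde C'(u_t)$, where $\tilde C=\tilde V^{-1}$.

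Let $\tilde u$ be a plan for $\tilde V$ of value $w_0$ with $\E\tilde C(\tilde u_t)\le e$ for all $t$. We sum the inequalities $\ell\ge0$ over the nodes before $T$ and use $\tilde w_T\le\bar W$. This yields
\[
\E\sum_{t<T}\beta^ta_t(\tilde u_t-u_t)\ge-\beta^T\E[z_T(\tilde w_T-w_T)]\ge-\beta^T\bar Wz_0.
\]
Therefore
\[
\E\sum_{t<T}\beta^t\lambda_t\big(\tilde C(\tilde u_t)-\tilde C(u_t)-\tilde C'(u_t)(\tilde u_t-u_t)\big)\le\beta^T\bar Wz_0.
\]
All the terms on the left are nonnegative. Letting $T\to\infty$ and using strict convexity, we get $\tilde u=u$.
\end{proof}

\begin{remark}
We have not shown that a steady state exists for every endowment, or that the efficient allocation converges to one. Our two criteria also leave some utilities undecided, for instance those with $0<R(0+)<1<R(\infty)$.
\end{remark}

\section{\textbf{Appendix: Existence and Estimates on the Utility}}

\subsection{Proof of Lemma \ref{lem:exist}}
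Constant consumption shows that $e(\psi)<\infty$. If an allocation has $\sup_te_t\le\bar e$, Jensen's inequality gives
\begin{equation}\label{eq:tail}
\bE\sum_{t\ge T}\beta^t\vartheta_tu_t\le\frac{\beta^T\theta_nV(\bar e)}{1-\beta}.
\end{equation}
The case $T=0$ shows that $e(\psi)>0$. Take a minimizing sequence of allocations. Since $C$ is superlinear, each of the countably many functions $w_0\mapsto u_t(h)$, $h\in\Theta^{t+1}$, is uniformly integrable along it. We use the Dunford--Pettis and Mazur theorems and a diagonal argument. They give a minimizing sequence of convex combinations along which all these functions converge in $L^1(\psi)$ and almost everywhere. By \eqref{eq:tail}, the promised utilities also converge in $L^1(\psi)$. So the limit has the right values and satisfies \eqref{eq:ic}. By Fatou's lemma it has $e_t\le e(\psi)$ for all $t$, and in particular $u_t<\bar V$ almost everywhere. \qed

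\subsection{Proof of Lemma \ref{lem:elem}}
Integrating $R(c)/c$ gives, for $c>0$ and $L\ge1$,
\[
V'(Lc)\ge L^{-\bar R}V'(c),\qquad\text{and}\qquad V'(Lc)\le L^{-\sigma}V'(c)\ \text{ if }c\ge c_*.
\]
These inequalities imply (i). Integrating them in $L$ shows that the ratio in (ii) is at most $\bar R-1$, and at least $\sigma-1$ for $c\ge c_*$. The ratio is continuous and positive on $(0,\infty)$, so (ii) follows.

For $y\ge y_*$, parts (i) and (ii) give
\[
\log\frac{D(y)}{D(Ly)}=\int_{G(y)}^{G(Ly)}\frac{V'(c)}{\bar V-V(c)}\,dc\le\frac{\bar R-1}{\sigma}\log L.
\]
On bounded intervals, $D$ is positive and uniformly continuous. This proves (iii).

If $V'(0+)<\infty$, then $F$ vanishes near $0$ and (iv) is clear. Otherwise,
\[
\int_{G(y)}^{G(2y)}\frac{R(c)}{c}\,dc=\log2,
\]
and $R(0+)=0$ forces $G(y)/G(2y)\to0$ as $y\to0$. Concavity gives $V(c)\ge cV'(c)$. If $R\le1/2$ on $(0,c]$, we also have $V(c)\le2cV'(c)$. Hence $F(y)/F(2y)\le4G(y)/G(2y)$ for small $y$, which proves (iv).

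For (v), take
\[
H(y)=\int_0^\infty\min\Big\{1,\frac1r\Big\}G(yr)\,\frac{dr}{r}=\int_0^\infty\min\Big\{1,\frac yr\Big\}G(r)\,\frac{dr}{r}.
\]
The first expression and (i) give
\[
G(y)\le H(y)\le\bar R\,G(y)+\frac{\sigma}{\sigma-1}G(\max\{y,y_*\}),
\]
as well as the scaling inequality. The second gives $H'(y)=\int_y^\infty G(r)r^{-2}\,dr$. \qed

\end{document}
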